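# The contact process in a one-dimensional random environment: logarithmic criteria for survival

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the contact process on $\mathbb Z$ whose recovery and infection rates form a stationary ergodic sequence that is fixed in time. Liggett proved extinction under a condition on logarithmic moments, and survival under a condition on first moments. We show that the logarithmic version of his survival condition already implies survival. For symmetric infection rates we locate the critical value up to a universal factor: it lies between $1$ and $6+4\sqrt2$ times the ratio of the geometric means of the rates. This yields necessary and sufficient conditions for the critical value to be finite and to be positive.

The proof resembles the renormalization by random Möbius transformations that Greven, den Hollander and Klimovsky developed for the hierarchical Cannings process. A block of sites is replaced by one site with a renormalized recovery rate, which is estimated in a dual model.

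## 1 Introduction

### 1.1 Motivation and goal

In the contact process on $\mathbb Z$, an infected site $x$ recovers at rate $\delta_x$. Across the bond $\{x,x+1\}$, infection passes to the right at rate $r_x$ and to the left at rate $\ell_x$. When these rates are random, the basic problem is to decide for which laws the infection survives. Put

$$\kappa_x=\frac{\delta_x(r_x+\ell_x+\delta_x)}{r_x\ell_x}.\tag{1.1}$$

For independent rates, with a common law for the recovery rates and a common law for the infection rates, Liggett [L91, L92] proved the following:

1. The process dies out if $\mathbb E\log r_0<\mathbb E\log\delta_0$.
2. The process survives if $\mathbb E\kappa_0<1$.
3. If $\mathbb E\log\kappa_0<0$, then the right edge of the process started from a half-line has $\limsup$ equal to $+\infty$.

He also obtained survival in periodic environments under logarithmic conditions. For random environments, however, there is a wide gap between 1 and 2. For instance, with $\delta_x\equiv1$, statement 2 requires $1/r_0$ to be integrable, while statement 1 only involves $\log r_0$.

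Further results concern particular i.i.d. laws or tail conditions, and rest on multi-scale arguments: see Bramson, Durrett and Schonmann [BDS91], Klein [K94], and Newman and Volchan [NV96]. A similar gap occurs for percolation on randomly stretched lattices [HSST23]. To our knowledge, survival under a bare logarithmic moment condition has remained open.

We have two *goals*:

1. To prove that $\mathbb E\log\kappa_0<0$ implies *survival*, in every stationary ergodic environment.
2. To determine the *critical value* up to a factor that does not depend on the law of the environment.

### 1.2 Summary of the main results

Our method has a parallel in the paper of Greven, den Hollander and Klimovsky [GHK17], which treats a population model and does not consider the contact process. There, a block of colonies behaves like a single colony with a renormalized rate. A race between exponential clocks in the dual process links the rates of successive blocks through a random *Möbius transformation*. The long-time behaviour is then decided by an infinite product of Möbius factors.

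We obtain a similar recursion for the blocks $[0,n]$, and follow that paper in stating the result as a product of Möbius factors. In [GHK17] a mean-field limit separates the scales and makes the recursion exact. No such limit is available on $\mathbb Z$. Our main step is to show that our recursion nevertheless holds as an *inequality, in every environment*. This achieves the first goal. For the second goal, we feed the same estimate into a decomposition of a block into three sub-blocks.

Several tools are classical. The planar dual of directed percolation goes back to Dhar, Barma and Phani [DBP81], and related contour arguments appear in [GG82, D84]. Comparing an unexplored cluster with a fresh one is an idea of Hammersley [H57]. The three-block decomposition is inspired by the non-rigorous strong-disorder renormalization of Hooyberghs, Iglói and Vanderzande [HIV03]. It leads to convolution equations reminiscent of Holley and Liggett [HL78].

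### 1.3 Outline

Section 2 defines the model and Section 3 states the theorems. Sections 4–6 deal with a lattice version of the model. Section 4 introduces its dual, Section 5 derives the Möbius recursion, and Section 6 proves the universal estimate. Section 7 returns to continuous time and completes the proofs.

## 2 The model

### 2.1 The contact process

An *environment* is a sequence $\omega=(\delta_x,r_x,\ell_x)_{x\in\mathbb Z}$ in $(0,\infty)^3$. We use the graphical representation [L99]. Independent Poisson processes place

- recovery marks at $x$, at rate $\delta_x$;
- arrows $x\to x+1$, at rate $r_x$;
- arrows $x+1\to x$, at rate $\ell_x$.

Infection paths run forward in time, avoid marks and may follow arrows. Let $\eta_t$ be the set of sites reached at time $t$ from $(0,0)$, and let $P^\omega$ be its law. The process *survives* if $P^\omega(\eta_t\neq\emptyset\ \forall t)>0$, and *dies out* otherwise.

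Let $\theta(\omega)$ be the probability that every site of $\mathbb N_0$ is reached from $(0,0)$ by a path inside $\mathbb N_0$.

### 2.2 The random environment

In random environment, $\omega$ has a law $\mathbb P$ that is stationary and ergodic under shifts. No independence is assumed. An expectation $\mathbb E$ is *defined* when its positive or its negative part is finite. Birkhoff's theorem holds for such expectations.

For $\mathbb P$-a.e. $\omega$, the rates are bounded along a sequence of sites in each direction. Hence, up to any finite time, there are a.s. bonds without arrows and sites without marks on both sides of the origin. In particular, $\eta_t$ is finite, and $\theta(\omega)>0$ implies survival.

## 3 Main theorems

Section 3.1 concerns a fixed environment and Section 3.2 a random one. Section 3.3 discusses the results.

### 3.1 Results for a fixed environment

Define the *renormalized recovery rates* by

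$$d_0=\delta_0,\qquad d_{n+1}=\delta_{n+1}\,\frac{\kappa_nd_n}{\delta_n+\kappa_nd_n},\qquad n\in\mathbb N_0.\tag{3.1}$$

**Heuristics behind the recursion.** Observe the block $[0,n]$ only while site $n$ is infected. Most recoveries of $n$ are undone from the left, and $d_n$ bounds the rate of those that are final. The block should therefore pass on the infection with probability at least $r_n/(r_n+d_n)$.

For a recovery of $n+1$ to be final, site $n$ must have a mark between the last arrow from $n+1$ and the next arrow to $n+1$. The odds of this event are $\kappa_n$. Counting only a fraction $d_n/\delta_n$ of the marks suggests (3.1).

**Theorem 3.1 (Renormalization).** *In every environment,*

$$\theta(\omega)\ \ge\ \prod_{n\in\mathbb N_0}\frac{r_n}{r_n+d_n}.\qquad\square$$

Our next theorem compares $\theta(\omega)$ with escape probabilities of birth-death chains. For a positive sequence $v=(v_x)$, put

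$$Z(v)=\sum_{n\in\mathbb N_0}\ \prod_{x=0}^{n-1}v_x .$$

Further, put

$$\alpha_x=\delta_x\Big(\frac1{r_x}+\frac1{\ell_x}\Big),\qquad \gamma=3+2\sqrt2.\tag{3.2}$$

**Theorem 3.2 (Sandwich for the survival probability).** *In every environment,*

$$\max\Big\{\frac1{Z(\kappa)},\ \frac1{Z(\gamma\alpha)}\Big\}\ \le\ \theta(\omega)\ \le\ \frac1{Z(\delta/r)}.\qquad\square$$

### 3.2 Results for a random environment

**Theorem 3.3 (Survival).** *Suppose that one of the following expectations is defined and satisfies the stated inequality:*

$$\text{(a)}\quad\mathbb E\log\kappa_0<0,\qquad\qquad\text{(b)}\quad\mathbb E\log\alpha_0<-\log\gamma .$$

*Then, for $\mathbb P$-a.e. $\omega$, the process survives, and $\inf_{t\ge0}P^\omega(0\in\eta_t)>0$.* $\square$

We next take symmetric rates $r_x=\ell_x=\lambda w_x$, with $(\delta_x,w_x)_{x\in\mathbb Z}$ stationary and ergodic. Let $\lambda_c\in[0,\infty]$ be the infimum of the $\lambda$ for which the process survives.

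**Theorem 3.4 (Critical value and dichotomy).** *Suppose that $M=\mathbb E\log(\delta_0/w_0)\in[-\infty,\infty]$ is defined. Then, $\mathbb P$-a.s.,*

$$e^{M}\ \le\ \lambda_c\ \le\ (6+4\sqrt2)\,e^{M}.\tag{3.3}$$

*In particular, $\lambda_c<\infty$ if and only if $M<\infty$, and $\lambda_c>0$ if and only if $M>-\infty$.* $\square$

The lower bound in (3.3) is essentially that of [L91]. The upper bound is the new part.

The method also applies to the *stretched lattice* of [HSST23]. Let $(\xi_x)_{x\in\mathbb N_0}$ be i.i.d. and positive. On $\mathbb N_0^2$, declare vertical edges open with probability $p$, and horizontal edges between columns $x$ and $x+1$ open with probability $p^{\xi_x}$, all independently.

**Corollary 3.5 (Stretched lattice).** *If $\mathbb E\xi_0<\infty$, then there is a $p<1$ such that, for a.e. $\xi$, the origin percolates with positive probability, even along paths that never step down. If $\mathbb E\xi_0=\infty$, then, for a.e. $\xi$, the origin does not percolate for any $p<1$.* $\square$

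### 3.3 Summary of the effects of the random environment

**1.** Theorem 3.3(a) turns the conclusion of statement 3 in Section 1.1 into survival, and removes the independence assumptions. By Jensen's inequality it contains statement 2.

**2.** By Theorem 3.4, the environment affects $\lambda_c$ only through a geometric mean, up to a factor less than $12$. Correlations and heavy tails have no further effect. This parallels Pfeuty's exact criterion for the random Ising chain in a transverse field [P79]. The constant in (3.3) cannot be replaced by $1$, since $\lambda_c>1$ when $\delta_x\equiv w_x\equiv1$. We do not claim that it is optimal.

**3.** For $w_x\equiv1$ and i.i.d. recovery rates bounded from above, [NV96] shows that $\lambda_c=0$ when $u\,\mathbb P(\log(1/\delta_0)>u)\to\infty$. Theorem 3.4 gives the exact condition, $\mathbb E\log(1/\delta_0)=\infty$.

**4.** In [HSST23], percolation is proved when $\xi_0$ has a finite moment of some order larger than $1$, and is excluded when a moment of some order less than $1$ is infinite. Corollary 3.5 places the threshold exactly at the first moment.

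## 4 Discretization and duality

Throughout Sections 4–6, the numbers $\delta_x,r_x,\ell_x$ are *probabilities* in $(0,1)$.

### 4.1 The lattice model

Equip $\mathbb Z^2$ with the following independent directed edges:

- $(x,t)\to(x,t+1)$, *closed* with probability $\delta_x$;
- $(x,t)\to(x+1,t)$, *open* with probability $r_x$;
- $(x+1,t)\to(x,t)$, *open* with probability $\ell_x$.

For $k\le n+1$, let $\theta(k,n)$ be the probability that an open path leads from $(k,0)$ to column $n+1$ inside the columns $k,\dots,n+1$. Thus $\theta(n+1,n)=1$. We keep the definition of $\alpha_x$ in (3.2), and put

$$a_x=\frac{\delta_x(1-r_x)}{r_x},\qquad b_x=\frac{\delta_x(1-\ell_x)}{\ell_x},\qquad 1+\hat\kappa_x=\frac{(1+a_x)(1+b_x)}{1-\delta_x}.\tag{4.1}$$

Note that $a_x,b_x\le\alpha_x$.

### 4.2 The dual model

The dual vertex $\langle x,t\rangle=(x+\frac12,t+\frac12)$ has *column* $x$ and *height* $t$. A nearest-neighbour dual step is *forbidden* when it crosses an open edge from the right-hand side of that edge to its left-hand side. Otherwise it is *allowed*. Explicitly:

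| Step from $\langle x,t\rangle$ | Allowed when | Probability |
|---|---|---|
| right | always | $1$ |
| left | $(x,t)\to(x,t+1)$ is closed | $\delta_x$ |
| up | $(x,t+1)\to(x+1,t+1)$ is closed | $1-r_x$ |
| down | $(x+1,t)\to(x,t)$ is closed | $1-\ell_x$ |

Distinct steps depend on distinct edges, so all steps are independent. A dual vertex whose left step is allowed is called a *door*. A *dual path* consists of allowed steps.

Let $S(k,n)$ be the strip of dual columns $k,\dots,n$. A dual path *crosses* $S(k,n)$ if it stays in this strip until a final step into column $k-1$. Define

$$q(k,n)=P\big(\text{a dual path from }\langle n,0\rangle\text{ crosses }S(k,n)\big),\qquad q(k,k-1)=1 .$$

Three properties are immediate.

- Stopping a path at its first visit to column $j$ gives
$$q(k,n)\le q(j+1,n),\qquad k-1\le j\le n.\tag{4.2}$$
- Reflection of the heights interchanges $r$ and $\ell$, and leaves $q(k,n)$ unchanged.
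- A.s., only finitely many vertices can be reached from a given vertex inside a strip. Indeed, there are arbitrarily high rows in which all up steps are forbidden, and likewise for down steps.

**Lemma 4.1 (Duality).** *Let $k\le n$.*

(a) *A.s., if the event defining $\theta(k,n)$ fails, then $S(k,n)$ is crossed by a dual path that starts at height $-1$ and afterwards stays at heights $\ge0$.*

(b) *Suppose that an open path leads from column $k$ to column $n+1$ inside $[k,n+1]\times[1,t]$. Then no dual path in $S(k,n)$ leads from height $0$ to height $t$.* $\square$

*Proof.* (a) Let $K$ be the set of vertices reached from $(k,0)$ inside the columns $k,\dots,n$. It is a.s. finite, because there are rows of closed vertical edges. Consider the union of the unit squares centred at the points of $K$. Follow its outer boundary counterclockwise from $\langle k-1,-1\rangle$ until the first return to column $k-1$.

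Each left, up or down step on this route crosses an edge that leads from $K$ to a vertex outside $K$ in the columns $k,\dots,n+1$. Such an edge is closed, so all steps are allowed. The last step is at a height $\ge0$. Keep the part of the route from its last visit to height $-1$ onwards.

(b) We may take the open path to be self-avoiding and to meet the columns $k$ and $n+1$ only at its ends. It separates height $0$, on its right-hand side, from height $t$, on its left-hand side. A dual path between these heights would contain a forbidden step. $\square$

## 5 The renormalization transformation

In this section we add one column to a strip, and bound the effect by a Möbius transformation.

**Proposition 5.1 (Möbius bounds).** *For $k\le n$,*

$$q(k,n)\ \le\ \frac{\hat\kappa_n\,q(k,n-1)}{1+\hat\kappa_n\,q(k,n-1)},\tag{5.1}$$

$$\theta(k,n)\ \ge\ \prod_{m=k}^n\frac1{1+a_m\,q(k,m-1)}.\qquad\square\tag{5.2}$$

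*Proof.* Abbreviate $S=S(k,n-1)$ and $q=q(k,n-1)$. Steps 1–3 prove (5.1), and Step 4 proves (5.2).

**Step 1: Fresh clusters.** Call $\mathcal C\subset S$ *sealed* if no allowed step leads from $\mathcal C$ to $S\setminus\mathcal C$ or to column $k-1$. Suppose that an exploration has found a sealed set $\mathcal C$, and has examined no step out of a vertex of $S\setminus\mathcal C$.

A dual path that crosses $S$ cannot visit $\mathcal C$, so it uses unexamined steps only. Hence, for any vertex in column $n-1$ selected by the exploration, the conditional probability that a path from it crosses $S$ is at most $q$. If $n=k$, then that vertex already lies in column $k-1$, and $q=1$.

**Step 2: The exploration.** We explore in rounds. Between rounds we have a finite sealed set $\mathcal C\subset S$ and an interval of heights $[s,t]\ni0$ with the following properties:

1. All heights of vertices of $\mathcal C$ lie in $[s,t]$.
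2. For each $u\in[s,t]$, either $\langle n,u\rangle$ is not a door or $\langle n-1,u\rangle\in\mathcal C$.
3. No step out of $S\setminus\mathcal C$ has been examined, nor any step out of $\langle n,u\rangle$ with $u\notin[s,t]$. The up step from $\langle n,t\rangle$ and the down step from $\langle n,s\rangle$ are each either unexamined or known to be forbidden.

Start with $\mathcal C=\emptyset$ and $s=t=0$. The first round begins by checking whether $\langle n,0\rangle$ is a door. Apart from this check, each round consists of two searches.

- *Upward search.* While the up step from $\langle n,t\rangle$ is allowed, increase $t$ by one and check whether $\langle n,t\rangle$ is a door.
- *Downward search.* Do the same with $s$ and down steps.

As soon as a door $\langle n,u\rangle$ is found, interrupt the searches and explore everything that can be reached from $\langle n-1,u\rangle$ inside $S$. If column $k-1$ is reached, stop and declare a *crossing*. Otherwise, add the explored vertices to $\mathcal C$, enlarge $[s,t]$ just enough to contain their heights, and begin a new round.

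Properties 1 and 3 are clearly preserved. For property 2, let $u'$ be a height added in the enlargement. A dual path in $S$ from $\langle n-1,u\rangle$ visits height $u'$, because heights change by at most one per step. Right steps are always allowed, so $\langle n-1,u'\rangle\in\mathcal C$.

If a round finds no door, stop. In that case both searches ended at a forbidden step. By properties 1 and 2, no allowed step leads from the set

$$\mathcal C\cup\{\langle n,u\rangle: s\le u\le t\}$$

to another vertex of $S(k,n)$ or to column $k-1$. This set contains $\langle n,0\rangle$, so no dual path from $\langle n,0\rangle$ crosses $S(k,n)$.

**Step 3: The race.** Given the past, an upward search ends without finding a door with probability at least

$$\sum_{m\ge0}\big[(1-r_n)(1-\delta_n)\big]^m r_n=\frac1{1+a_n}.$$

For a downward search the bound is $1/(1+b_n)$. Including the initial check, each round therefore finds a door with conditional probability at most $p=\hat\kappa_n/(1+\hat\kappa_n)<1$. In particular, the exploration stops a.s. By Step 1, each door found gives a crossing with conditional probability at most $q$.

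Let $z\in[0,1]$ solve $z=p\,[\,q+(1-q)z\,]$. By induction on $m$, the conditional probability of a crossing within the next $m$ rounds is at most $z$, whatever the past. Since

$$z=\frac{pq}{1-p+pq}=\frac{\hat\kappa_nq}{1+\hat\kappa_nq},$$

this proves (5.1).

**Step 4: The half-strip.** Let $A_n$ be the event that there is no dual path as in Lemma 4.1(a), and let $A_{k-1}$ be the sure event. Then $\theta(k,n)\ge P(A_n)$ and $A_n\subset A_{n-1}$.

We now work at heights $\ge0$ only, with the up steps from height $-1$ as entrances. Explore the set $\mathcal C$ of vertices of $S$ that can be reached from these entrances inside $S$. On $A_{n-1}$, this set is sealed in the half-strip. Let $t$ be its largest height, with $t=-1$ if $\mathcal C$ is empty. As in Step 2, $\langle n-1,u\rangle\in\mathcal C$ for all $0\le u\le t$. Nothing in column $n$ has been examined.

Continue the exploration from $\mathcal C$ and $[0,t]$, using upward searches only. If it stops without a crossing, then $A_n$ occurs. Each round finds a door with conditional probability at most $a_n/(1+a_n)$. Step 1 still applies, because a crossing of the half-strip is a crossing of $S$. The computation in Step 3 gives

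$$P(A_n\mid A_{n-1})\ \ge\ 1-\frac{a_nq}{1+a_nq}=\frac1{1+a_nq}.$$

Multiplying these bounds gives (5.2). $\square$

## 6 Multi-scale analysis

The coefficient $\hat\kappa_n$ contains the product $a_nb_n$, which is too large at sites where recovery is much faster than infection. In this section we remove that term, at the price of a universal constant per site.

For $k\le n$, let $N(k,n)$ be the expected number of vertices in column $k-1$ at which a dual path from $\langle n,0\rangle$ crossing $S(k,n)$ ends. Put $N(k,k-1)=1$. Then $q\le N$. Define

$$\Pi(k,n)=\prod_{m=k}^n\alpha_m,\qquad W(k,n)=\prod_{m=k}^n\big(1+\alpha_m\,q(k,m-1)\big),$$

with empty products equal to $1$. By (5.2),

$$\theta(k,n)\ge1/W(k,n).\tag{6.1}$$

Note that $W$ is unchanged when $r$ and $\ell$ are interchanged.

### 6.1 The height of a dual cluster

**Lemma 6.1 (Height estimate).** *The expected number of heights that can be reached inside $S(k,n)$ from any given vertex of $S(k,n)$ is at most*

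$$T(k,n)=\sum_{i=k}^n\Big(\frac1{r_i}+\frac1{\ell_i}\Big)W(i+1,n).\qquad\square$$

*Proof.* We may assume that the vertex has height $0$. Call $(x,t)$ *infected* if it is reached from $\{k\}\times[1,\infty)$ by an open path inside the columns $k,\dots,n+1$. Let $\sigma$ be the first time at which column $n+1$ is infected. By Lemma 4.1(b), at most $\sigma$ heights $\ge0$ can be reached.

For $1\le t\le\sigma$, let $R_t\in[k,n]$ be the largest site at which an open vertical edge arrives at time $t$ from an infected vertex. Put $R_t=k$ if there is none. Then $(R_t,t)$ is infected, and $R_t$ is determined by the edges that start before time $t$.

If $R_t=i$, call $t$ a *trial at $i$*. The trial *succeeds* if

- the edge $(i,t)\to(i+1,t)$ is open, and
- an open path leads from $(i+1,t)$ to column $n+1$ inside the columns $i+1,\dots,n+1$.

Given the edges that start before time $t$, success has probability $r_i\,\theta(i+1,n)$. After a successful trial we have $R_{t'}>i$ for all $t<t'\le\sigma$, so there is no further trial at $i$.

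The expected number of trials at $i$ is therefore at most $1/[r_i\,\theta(i+1,n)]$. Every $t\in[1,\sigma]$ is a trial at exactly one site. Hence, by (6.1),

$$E\sigma\le\sum_{i=k}^n\frac{W(i+1,n)}{r_i}.$$

Reflection gives the same bound for the heights $\le0$, with $\ell_i$ in place of $r_i$. $\square$

### 6.2 Decomposition into three blocks

We use the BK inequality [BK85]: under a product measure, the probability that several increasing events occur on pairwise disjoint sets of coordinates is at most the product of their probabilities. Here the coordinates are the indicators of allowed dual steps.

**Lemma 6.2 (Three-block inequality).** *For all $k\le i\le j\le n$,*

$$N(k,n)\ \le\ N(k,i-1)\ \delta_i\ T(k,n)\ N(j+1,n).\qquad\square$$

*Proof.* Take a self-avoiding dual path that crosses $S(k,n)$ from $\langle n,0\rangle$ to $\langle k-1,u\rangle$. Let $\langle j,u_1\rangle$ be its first vertex in column $j$, and $\langle i,u_2\rangle$ its last vertex in column $i$. The former does not come after the latter. The path splits into four pieces that share no step:

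1. a crossing of $S(j+1,n)$ from $\langle n,0\rangle$ to $\langle j,u_1\rangle$, which is empty if $j=n$;
2. a path in $S(k,n)$ from $\langle j,u_1\rangle$ to $\langle i,u_2\rangle$;
3. the left step from $\langle i,u_2\rangle$;
4. a crossing of $S(k,i-1)$ from $\langle i-1,u_2\rangle$ to $\langle k-1,u\rangle$, which is empty if $i=k$.

Take a union bound over $u_1$ and $u_2$, apply the BK inequality, and sum over $u$, $u_2$, $u_1$ in this order. By invariance under vertical shifts, pieces 4, 3 and 1 contribute $N(k,i-1)$, $\delta_i$ and $N(j+1,n)$. By Lemma 6.1, piece 2 contributes at most $T(k,n)$. $\square$

### 6.3 Closing the recursion

Define $s_0=y_0=1$ and, for $w\ge1$,

$$y_w=\sum_{w_1+w_2=w-1}y_{w_1}s_{w_2},\qquad s_w=\sum_{w_1+w_2+w_3=w-1}s_{w_1}y_{w_2}s_{w_3},\tag{6.2}$$

where the indices run over $\mathbb N_0$.

**Proposition 6.3 (Universal estimate).** *For $k\le n+1$,*

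$$W(k,n)\le\sum_{j=k-1}^ny_{j-k+1}\,\Pi(k,j),\qquad N(k,n)\le s_{n-k+1}\,\Pi(k,n).\tag{6.3}$$

*Moreover, $y_w\le\gamma^w$ for all $w\in\mathbb N_0$. Consequently, $\theta(0,n)\ge1/Z(\gamma\alpha)$ for all $n$.* $\square$

*Proof.* We prove (6.3) by induction on the width $w=n-k+1$. For $w=0$ all four expressions equal $1$. Let $w\ge1$, and assume (6.3) for all smaller widths.

**Step 1: The bound on $W$.** We have

$$W(k,n)-W(k,n-1)=\alpha_n\,q(k,n-1)\,W(k,n-1).$$

Insert the bound on $W(k,n-1)$. In the term with index $j$, use (4.2) to estimate

$$q(k,n-1)\le N(j+1,n-1)\le s_{n-1-j}\,\Pi(j+1,n-1).$$

This gives

$$W(k,n)-W(k,n-1)\le\Pi(k,n)\sum_{j=k-1}^{n-1}y_{j-k+1}\,s_{n-1-j}=y_w\,\Pi(k,n),$$

which proves the first inequality in (6.3).

**Step 2: The bound on $N$.** The quantities $W(i+1,n)$ in Lemma 6.1 have width less than $w$. Therefore

$$T(k,n)\le\sum_{k\le i\le j\le n}\frac{y_{j-i}\,\Pi(i,j)}{\delta_i}.$$

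Lemma 6.2 holds for every pair $(i,j)$. Hence $N(k,n)\le\mu\,T(k,n)$, where

$$\mu=\min_{k\le i\le j\le n}N(k,i-1)\,\delta_i\,N(j+1,n).$$

In each term of the sum bounding $T(k,n)$, estimate $\mu$ by the value at that term's own pair $(i,j)$. Then

$$\begin{aligned}
N(k,n)&\le\sum_{k\le i\le j\le n}N(k,i-1)\,y_{j-i}\,\Pi(i,j)\,N(j+1,n)\\
&\le\Pi(k,n)\sum_{k\le i\le j\le n}s_{i-k}\,y_{j-i}\,s_{n-j}\ =\ s_w\,\Pi(k,n).
\end{aligned}$$

This completes the induction.

**Step 3: Growth of the coefficients.** Put $z=1/\gamma=3-2\sqrt2$, $\bar y=\sqrt2$ and $\bar s=1+1/\sqrt2$. Then

$$\bar y=1+z\bar y\bar s,\qquad \bar s=1+z\bar y\bar s^{\,2}.$$

By (6.2) and induction, all partial sums of $\sum_wy_wz^w$ are at most $\bar y$, and all partial sums of $\sum_ws_wz^w$ are at most $\bar s$. Hence $y_wz^w\le\sqrt2-1<1$ for $w\ge1$. The last claim now follows from (6.1) and (6.3). $\square$

## 7 Dichotomy: survival versus extinction

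From now on $\delta_x,r_x,\ell_x$ are again rates. Section 7.1 proves the theorems for a fixed environment, and Section 7.2 those for a random environment.

### 7.1 Passage to continuous time

Let $\theta_n(\omega)$ be the probability that the contact process on $[0,n+1]$ started from $\{0\}$ infects $n+1$. Then $\theta_n(\omega)\downarrow\theta(\omega)$.

Fix $n$, and consider the lattice model on these columns with probabilities $h\delta_x,hr_x,h\ell_x$, where $h>0$ is small. The sets reached from $(0,0)$ at successive times form a finite Markov chain. Its transition matrix is $I+h\mathcal L+O(h^2)$, with $\mathcal L$ the generator of the contact process. Its initial state is $\{0\}$ with probability $1-O(h)$.

The probabilities of reaching $n+1$ before extinction solve a linear system. After division by $h$, this system converges to the corresponding non-singular system for $\mathcal L$. Hence, as $h\downarrow0$,

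$$\theta(0,n)\to\theta_n(\omega),\qquad a_x\to\delta_x/r_x,\qquad\hat\kappa_x\to\kappa_x,\tag{7.1}$$

while $\alpha_x$ does not depend on $h$.

*Proof of Theorem 3.1.* Put $u_{-1}=1$ and

$$u_m=\frac{\kappa_mu_{m-1}}{1+\kappa_mu_{m-1}},\qquad m\in\mathbb N_0,$$

so that $d_m=\delta_mu_{m-1}$. The Möbius transformations in (5.1) are increasing and continuous. Iterating (5.1) therefore gives $\limsup_{h\downarrow0}q(0,m)\le u_m$. By (5.2) and (7.1),

$$\theta_n(\omega)\ge\prod_{m=0}^n\frac1{1+d_m/r_m}.$$

Let $n\to\infty$. $\square$

*Proof of Theorem 3.2.* The orbit $(u_m)$ can be computed explicitly. Put $K_m=\prod_{x=0}^m\kappa_x$ and $Z_m=1+K_0+\dots+K_m$, with $K_{-1}=Z_{-1}=1$. Induction gives $u_m=K_m/Z_m$. Since $\delta_m/r_m\le\kappa_m$,

$$1+\frac{d_m}{r_m}\le1+\kappa_mu_{m-1}=\frac{Z_m}{Z_{m-1}}.$$

The product in Theorem 3.1 is thus bounded below by a telescoping product, and $\theta(\omega)\ge1/Z(\kappa)$. The bound $\theta(\omega)\ge1/Z(\gamma\alpha)$ follows from Proposition 6.3 and (7.1).

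For the upper bound we use the comparison of [L91]. Let $(R_t)$ start at $0$, follow each arrow pointing to the right from its position, and step to the left at each mark at its position. This is a birth-death chain with rates $r_x$ and $\delta_x$, and no infected site lies to its right. So the process on $\mathbb N_0$ can infect $n$ only if $R$ hits $n$ before $-1$. That event has probability

$$\Big(\sum_{j=0}^n\prod_{x=0}^{j-1}\frac{\delta_x}{r_x}\Big)^{-1}.$$

Let $n\to\infty$. $\square$

### 7.2 Consequences for the random environment

*Proof of Theorem 3.3.* By Birkhoff's theorem, $Z(\kappa)<\infty$ a.s. in case (a), and $Z(\gamma\alpha)<\infty$ a.s. in case (b). Theorem 3.2 gives $\theta(\omega)>0$, so the process survives.

Let $\omega^*$ be the environment with $r$ and $\ell$ interchanged. It has the same $\kappa$ and $\alpha$, so $\theta(\omega^*)>0$ as well. Consider the following two events, with all paths inside $\mathbb N_0$:

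- a path leads from $(0,0)$ to $\mathbb N_0\times\{t\}$;
- a path leads from $\mathbb N_0\times\{0\}$ to $(0,t)$.

The first has probability at least $\theta(\omega)$. By time reversal, the second has probability at least $\theta(\omega^*)$. If both occur, then the two paths meet, and $0\in\eta_t$. Both events are increasing, so the Harris inequality yields

$$P^\omega(0\in\eta_t)\ge\theta(\omega)\,\theta(\omega^*)>0,\qquad t\ge0.\qquad\square$$

*Proof of Theorem 3.4.* Here $\alpha_x=2\delta_x/(\lambda w_x)$. If $\lambda>2\gamma e^M$, then condition (b) of Theorem 3.3 holds. This proves the upper bound in (3.3).

Now let $\lambda<e^M$, and put $\rho_x=\delta_x/(\lambda w_x)$. By Birkhoff's theorem, $\prod_{x=0}^n\rho_x$ and $\prod_{x=-n}^{-1}\rho_x$ a.s. grow at least exponentially in $n$.

Let $R$ be the chain from the proof of Theorem 3.2. Let $L$ be its mirror image, which follows arrows pointing to the left and steps to the right at marks. Neither chain explodes, by Section 2.2, and $\eta_t\subset[L_t,R_t]$ for all $t$.

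The standard criterion for birth-death chains gives $R_t\to-\infty$ a.s. For $L$, the series governing escape to the left is

$$\sum_{n\ge1}\ \prod_{x=-n}^{-1}\frac{\delta_x}{\lambda w_{x-1}}=\sum_{n\ge1}\frac{w_{-1}}{w_{-n-1}}\prod_{x=-n}^{-1}\rho_x .$$

It diverges, because $w_{-n-1}$ is bounded along a subsequence. Hence $L$ hits $0$ a.s. from every negative site, and so $L_t\ge0$ at arbitrarily large times. Thus there is a.s. a time with $R_t<0\le L_t$, at which $\eta_t=\emptyset$. $\square$

*Proof of Corollary 3.5.* Suppose that $\mathbb E\xi_0<\infty$, and allow vertical edges to be used upwards only. Replace each horizontal edge by two independent directed edges. This does not change the law of the set reached from the origin, because an exploration of that set tests each edge in at most one direction.

We obtain the lattice model of Section 4.1 with $\delta_x=1-p$ and $r_x=\ell_x=p^{\xi_x}$. For $p$ close to $1$,

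$$\mathbb E\log(\gamma\alpha_0)=\log\big(2\gamma(1-p)\big)+\mathbb E\xi_0\,\log(1/p)<0 .$$

Hence $Z(\gamma\alpha)<\infty$ a.s., and Proposition 6.3 gives percolation.

Suppose next that $\mathbb E\xi_0=\infty$. By monotonicity it suffices to treat a fixed $p<1$. Choose $C$ with $p^C<(1-p)^2$. By the Borel–Cantelli lemma, a.s. $\xi_n\ge Cn$ for infinitely many $n$. For such $n$, put $m=\lceil n(1-p)^{-n-1}\rceil$.

With probability at least $1-e^{-n}$, one of the lowest $m$ rows of vertical edges is entirely closed in the columns $0,\dots,n$. The probability that one of the lowest $m+1$ edges between the columns $n$ and $n+1$ is open is at most $(m+1)p^{Cn}$, which tends to $0$. So the cluster of the origin is a.s. finite. $\square$
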